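# Cone Yang–Mills connections of small energy: a classification for every closed two-form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tseng and Zhou classified the zeros of the cone Yang–Mills functional of a non-degenerate closed two-form $\zeta$ by representations of an extension of $\pi_1(M)$. We first remove the non-degeneracy hypothesis. Then, for closed manifolds and compact structure groups, we extend the classification from zeros to all critical points below a positive energy threshold. The threshold is independent of the bundle, and no bound on the Higgs field is assumed. As a consequence, an energy gap uniform over all bundles exists if and only if $[\zeta]$ is a real multiple of a rational class. In the remaining case we determine the rate at which the gap closes.

## 1. Introduction

Let $M$ be a connected manifold of dimension $n\ge2$, let $\zeta$ be a closed two-form, and let $P\to M$ be a principal $G$-bundle. A *pair* consists of a connection $A$ and a section $B$ of $\operatorname{ad}P$. Put $\Phi=F_A+\zeta B$. The pair is *cone-flat* if $\Phi=0$ and $d_AB=0$.

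Suppose that $M$ is closed and Riemannian, and that $G$ is compact with an invariant inner product on $\mathfrak g$. The cone Yang–Mills energy of [TZ] is
$$S(A,B)=\|\Phi\|^2+\|d_AB\|^2 .$$
Its *critical pairs* are the smooth solutions of
$$d_A^*\Phi+[B,d_AB]=0,\qquad \zeta^*\Phi+d_A^*d_AB=0, \tag{1}$$
where $\zeta^*$ is the adjoint of $\zeta\wedge$. These equations do not involve the inner product on $\mathfrak g$. They are therefore preserved by homomorphisms of compact structure groups. All homomorphisms in this paper are continuous.

### Previous results

Tseng and Zhou [TZ, Theorem 1.1] proved that, for non-degenerate $\zeta$, isomorphism classes of cone-flat pairs correspond to conjugacy classes of homomorphisms $\Gamma\to G$. Here $\Gamma$ is an extension of $\pi_1(M)$ by $\mathbb R/\overline H$, and $H$ is the group of spherical periods of $\zeta$. This extends work of Atiyah–Bott [AB] and Morrison [Mo] on surfaces. It is the strongest classification of cone-flat pairs I know, and is the one used in [DTZ, Proposition 4.16].

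For arbitrary closed two-forms, related path constructions appear in Crainic's work on prequantization algebroids [Cr] and in Kapustin–Orlov's description of projectively flat bundles [KO, Appendix C].

For ordinary Yang–Mills theory, Feehan [Fe] proved that critical points with $L^{n/2}$-small curvature on a closed manifold are flat.

For the cone functional, Delgado has studied compactness [De1], and elimination of the Higgs field and perturbation of Yang–Mills connections [De2]. I have not seen the full texts of these two preprints. The auxiliary Lemmas 4–6 below use standard methods and may overlap with them.

### Results

Let $\boldsymbol\omega=(\omega_1,\dots,\omega_s)$ be any closed two-forms. An *$\boldsymbol\omega$-flat structure* is a principal $G$-bundle with a connection $A$ and sections $X_1,\dots,X_s$ of its adjoint bundle such that
$$F_A=-\sum_j\omega_jX_j,\qquad d_AX_j=0,\qquad [X_j,X_k]=0. \tag{2}$$
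For $s=1$ this is a cone-flat pair.

Let $H\subset\mathbb R^s$ be the group of periods of $\boldsymbol\omega$ on $\pi_2(M)$. Section 2 constructs a central extension of Lie groups
$$1\to\mathbb R^s/\overline H\to\Gamma_{\boldsymbol\omega}\to\pi_1(M)\to1 .$$
For $\rho:\Gamma_{\boldsymbol\omega}\to G$, let $\xi_\rho:\mathbb R^s\to\mathfrak g$ be the derivative of $\mathbb R^s\to\Gamma_{\boldsymbol\omega}\to G$. The homomorphisms $\rho$ form a groupoid, whose arrows $\rho\to\rho'$ are the $g\in G$ with $\rho'=g\rho g^{-1}$.

**Theorem A.** *For every connected $M$, every Lie group $G$ and every $\boldsymbol\omega$, the groupoid of $\boldsymbol\omega$-flat structures is equivalent to the groupoid of homomorphisms $\Gamma_{\boldsymbol\omega}\to G$. Under this equivalence, $X_j$ has the value $\xi_\rho(e_j)$ at the base point.*

The case $s=1$ is the Tseng–Zhou theorem with no hypothesis on the closed form $\zeta$. Theorem A is the elementary part of the paper. Our main result concerns positive energy, and needs $s>1$ even when $\zeta$ is symplectic.

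Except in Section 2, we assume from now on that $M$ is closed and Riemannian and $G$ is compact. Put
$$Z=\Big\{c\in H_2(M;\mathbb Z):\int_c\zeta=0\Big\},\qquad W=\operatorname{Hom}\big(H_2(M;\mathbb Z)/Z,\mathbb R\big)\subset H^2(M;\mathbb R).$$
Then $r=\dim W$ is the rank of the group of all periods of $\zeta$. In particular, $r\le1$ exactly when $[\zeta]$ is a real multiple of a rational class.

Let $\mathcal V$ be the space of $(\omega,b)$, where $\omega$ is a closed two-form with $[\omega]\in W$ and $b$ is a function, satisfying the linear equations
$$d^*(b\zeta-\omega)=0,\qquad \zeta^*(b\zeta-\omega)+d^*db=0. \tag{3}$$
It carries the quadratic form $q(\omega,b)=\|b\zeta-\omega\|^2+\|db\|^2$. By Lemma 1, $\mathcal V$ has dimension $s=\max(r,1)$ and the null space of $q$ is $\mathbb R(\zeta,1)$.

Fix a basis $(\omega_j,b_j)_{j=1}^s$ with $(\omega_1,b_1)=(\zeta,1)$ and with the other elements $q$-orthonormal. Set $\widehat\Gamma=\Gamma_{\boldsymbol\omega}$. For $\rho:\widehat\Gamma\to G$, let $(A_\rho,X_1,\dots,X_s)$ be the structure given by Theorem A, and define
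$$B_\rho=\sum_{j=1}^sb_jX_j,\qquad \mathcal E(\rho)=\sum_{j=2}^s|\xi_\rho(e_j)|^2 .$$

**Theorem B (main theorem).** *Let $\zeta$ be any closed two-form. Each $(A_\rho,B_\rho)$ is a critical pair of energy $\mathcal E(\rho)$. There is $\varepsilon>0$, depending only on the Riemannian manifold $M$, on $\zeta$, and on $G$ with its inner product, such that:*

1. *The assignment $\rho\mapsto(A_\rho,B_\rho)$ is an equivalence of groupoids*
$$\{\rho:\widehat\Gamma\to G\ \text{ with }\mathcal E(\rho)<\varepsilon\}\ \simeq\ \{\text{critical pairs with }S<\varepsilon\text{ on all }G\text{-bundles}\}.$$
2. *It induces a homeomorphism of the spaces of isomorphism classes. Here homomorphisms carry the compact-open topology, and pairs carry the $C^\infty$ topology, with a disjoint union over bundle types.*
3. *Every critical pair with $S<\varepsilon$ is a local minimum of $S$ in the $C^2$ topology.*

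At energy zero, $X_2=\dots=X_s=0$ and we recover the classification of cone-flat pairs. The next theorem says exactly when there are other small critical values.

For $r\ge2$, write $t=(t_1,t')\in\mathbb R\times\mathbb R^{r-1}$ and define
$$\Lambda=\Big\{t\in\mathbb R^r:\sum_jt_j\omega_j\text{ has all periods in }2\pi\mathbb Z\Big\},$$
$$\psi(R)=\min\{|t'|:t\in\Lambda\setminus\{0\},\ |t_1|\le R\}.$$
The function $\psi$ measures how well integral classes approximate the line $\mathbb R[\zeta]$. Let $\Delta(R)$ be the infimum of the positive energies of critical pairs with $\sup|B|\le R$, over all $G$-bundles.

**Theorem C.** *Suppose $\dim G>0$.*

1. *If $r\le1$, every critical pair with $S<\varepsilon$ is cone-flat.*
2. *If $r\ge2$, every cone-flat pair has $B=0$ and $F_A=0$. The critical values of $S$, taken over all $G$-bundles, are dense in $[0,\infty)$. There are constants $C,C'$ such that, for all large $R$,*
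$$0<C^{-1}\psi(CR)^2\le\Delta(R)\le C\,\psi(R/C)^2\le C'R^{-2/(r-1)} .$$

The difficulty in Theorem B is that small energy bounds neither $B$, nor $F_A$, nor the topology of the bundle. The compactness argument behind Feehan's theorem therefore does not apply directly, and Theorem C shows that its conclusion can fail. We overcome this with an integral identity (Lemma 7) which forces the connection to split exactly across any gap in the spectrum of $B$ of size at least $2\|\Phi\|_\infty^{1/2}$.

## 2. Proof of Theorem A

We adapt the path-space method of [Mo, Cr, TZ]. Fix $x_0\in M$. Paths are smooth and constant near their ends. The product $\gamma\ell$ means first $\ell$, then $\gamma$, and $1$ denotes the constant path.

For a smooth family of paths $\gamma_\sigma(t)=h(\sigma,t)$, put
$$I_h(\sigma)=\int_0^1\boldsymbol\omega(\partial_\sigma h,\partial_th)\,dt,\qquad \int_h\boldsymbol\omega=\int_0^1I_h(\sigma)\,d\sigma .$$
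The quantity $I_h$ is additive under concatenation of paths and changes sign under reversal. It vanishes if $h$ has rank at most one.

**The universal bundle.** Let $Q$ be the set of classes $[\gamma,v]$, where $\gamma$ starts at $x_0$ and $v\in T:=\mathbb R^s/\overline H$, under the relation
$$[\gamma_1,v]=\Big[\gamma_0,\ v+\int_h\boldsymbol\omega\Big] \tag{4}$$
for homotopies $h$ from $\gamma_0$ to $\gamma_1$ with fixed ends.

Let $\Gamma=\Gamma_{\boldsymbol\omega}$ consist of the classes of loops, and set $[\gamma,v][\ell,v']=[\gamma\ell,v+v']$. The usual homotopies for associativity, units and inverses have rank at most one. Hence $\Gamma$ is a group, and it acts freely and transitively on the fibres of the endpoint map $Q\to M$.

A homotopy from the constant loop to itself is a sphere, so its integral lies in $H$. Thus $v\mapsto[1,v]$ embeds $T$ centrally in $\Gamma$, with quotient $\pi_1(M)$. Give $\Gamma$ the Lie group structure in which $T$ is open, and let $\pi:\mathbb R^s\to\operatorname{Lie}T$ be the projection.

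For $s=1$ and $\zeta\not\equiv0$, iterates of small loops bound discs with any prescribed integral of $\zeta$. Every element of $\Gamma$ is then of the form $[\ell,0]$, and $\Gamma$ is the group of [TZ].

On each coordinate ball $U$, choose a smooth family of paths $\gamma^U_x$ from $x_0$ to $x\in U$. Define $\lambda_U\in\Omega^1(U;\mathbb R^s)$ by letting $\lambda_U(\dot x)$ be the value of $I$ for the family $\gamma^U_{x(\sigma)}$. The homotopy formula gives $d\lambda_U=-\boldsymbol\omega$.

The sections $z_U(x)=[\gamma_x^U,0]$ have transition functions
$$g_{UU'}(x)=[(\gamma_x^U)^{-1}\gamma_x^{U'},0].$$
By (4), these are smooth and satisfy $g_{UU'}^{-1}dg_{UU'}=\pi(\lambda_{U'}-\lambda_U)$. So $Q$ is a smooth principal $\Gamma$-bundle. Since $T$ is central, the forms $\pi\lambda_U$ define a connection on it.

Let $\gamma_\sigma$ be the initial segment of $\gamma$ ending at $\gamma(\sigma)$, and write $[\gamma_\sigma,0]=z_U(\gamma(\sigma))k(\sigma)$. By (4), $k^{-1}\dot k=-\pi\lambda_U(\dot\gamma)$. Hence $\sigma\mapsto[\gamma_\sigma,0]$ is the horizontal lift of $\gamma$ starting at the identity.

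**From homomorphisms to structures.** Given $\rho$, let $P_\rho=Q\times_\rho G$, with the induced connection and base point. Its local connection forms are $\xi_\rho(\lambda_U)$. Since $\rho(\Gamma)$ centralizes the image of $\xi_\rho$, the local constants $\xi_\rho(e_j)$ define global sections $X_j$. They satisfy (2). The holonomy of a loop $\ell$ is $\rho[\ell,0]$.

**From structures to homomorphisms.** Let $(P,A,X_j)$ satisfy (2), and choose $u_0\in P_{x_0}$. View $X_j$ as an equivariant function on $P$, and put $\xi(v)=\sum v_jX_j(u_0)$. The image of $\xi$ is abelian. It is centralized by the holonomy group, because the $X_j$ are parallel.

For a family $h$ of paths starting at $x_0$, let $u(\sigma,\cdot)$ be their horizontal lifts from $u_0$. Then $X_j\circ u$ is constant, and $u^*A=a\,d\sigma$ with $a(\sigma,0)=0$. The curvature equation reads $\partial_ta=\xi(\boldsymbol\omega(\partial_\sigma h,\partial_th))$. Therefore
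$$a(\sigma,1)=\xi(I_h(\sigma)). \tag{5}$$
Write $\tau_\gamma$ for parallel transport. If $h$ has fixed ends, integrating (5) gives
$$\tau_{\gamma_1}u_0=(\tau_{\gamma_0}u_0)\exp\xi\Big(\int_h\boldsymbol\omega\Big).$$
Applied to spheres, this shows that $\exp\circ\,\xi$ is trivial on $H$, hence on $\overline H$. Comparing with (4), we obtain well-defined maps
$$f[\gamma,v]=(\tau_\gamma u_0)\exp\xi(v),\qquad \rho[\ell,v]=\operatorname{hol}(\ell)\exp\xi(v). \tag{6}$$
Here $\rho$ is a homomorphism with $\xi_\rho=\xi$, and $f:Q\to P$ is $\rho$-equivariant.

By (5), in the smooth section $f\circ z_U$ the connection form is $\xi(\lambda_U)$, and $X_j=\xi(e_j)$. So $f$ induces an isomorphism of pointed structures $P_\rho\to P$. Conversely, (6) applied to $P_\rho$ returns $\rho$.

Thus pointed structures up to isomorphism correspond bijectively to homomorphisms. A connection-preserving isomorphism is determined by the image of $u_0$, and replacing $u_0$ by $u_0g$ replaces $\rho$ by $g^{-1}\rho g$. This gives the equivalence of groupoids. ∎

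## 3. The abelian solutions

**Lemma 1.** *The null space of $q$ is $\mathbb R(\zeta,1)$. If $r=0$, this line is all of $\mathcal V$. If $r\ge1$, the map $(\omega,b)\mapsto[\omega]$ is an isomorphism $\mathcal V\to W$.*

*Proof.* We have $q=0$ exactly when $b$ is constant and $\omega=b\zeta$. If $(d\alpha,b)\in\mathcal V$, pairing the two equations (3) with $-\alpha$ and $b$ and adding gives $q(d\alpha,b)=0$. So the kernel of $\mathcal V\to W$ is $\mathbb R(\zeta,1)$ if $\zeta$ is exact, and zero otherwise.

For surjectivity, use the cone complex
$$d_C(\eta,\beta)=(d\eta+\zeta\wedge\beta,\,-d\beta).$$
It is elliptic, since its symbol is that of two de Rham complexes. Let $\omega_0$ be closed with class in $W$. The harmonic representative of the cocycle $(-\omega_0,0)$ has the form
$$(-\omega_0,0)+d_C(\alpha,b)=(b\zeta-\omega,\,-db),\qquad \omega=\omega_0-d\alpha .$$
The condition that $d_C^*$ annihilates it is exactly (3). ∎

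**Lemma 2.** *Parallel sections $Y_1,\dots,Y_s$ of a vector bundle with connection are determined by $\sum\omega_jY_j$ and $\sum b_jY_j$. The values $Y_j(x_0)$ depend continuously on these two sums and the connection.*

*Proof.* The evaluations $(\omega,b)\mapsto\omega_x(v,v')$ and $(\omega,b)\mapsto b(x)$ span $\mathcal V^*$. Choose a basis $\ell_1,\dots,\ell_s$ among them. Apply the evaluation $\ell_k$ to the given sums and transport the result to $x_0$ along a fixed path. This gives $\sum_j\ell_k(\omega_j,b_j)Y_j(x_0)$, and the matrix $(\ell_k(\omega_j,b_j))$ is invertible. ∎

An $\boldsymbol\omega$-flat structure on a Hermitian vector bundle splits it into parallel joint eigenbundles $E_t$, on which $X_j=it_j$. We call the vectors $t\in\mathbb R^s$ that occur its *weights*.

**Lemma 3.** *Let $r\ge2$. Then $\Lambda$ is a lattice in $\mathbb R^r$. The map $t\mapsto t'$ is injective on $\Lambda$, and its image is dense in $\mathbb R^{r-1}$. Every weight satisfies $(\operatorname{rank}E_t)\,t\in\Lambda$, and every $t\in\Lambda$ is the weight of a line bundle.*

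*Proof.* By Lemma 1, $t\mapsto\sum t_j[\omega_j]$ identifies $\mathbb R^r$ with $W$. It identifies $\Lambda$ with the lattice $\operatorname{Hom}(H_2(M;\mathbb Z)/Z,2\pi\mathbb Z)$. A nonzero $t\in\Lambda$ with $t'=0$ would put all periods of $\zeta$ in $(2\pi/t_1)\mathbb Z$, contradicting $r\ge2$.

If the image were not dense, some nonzero linear form on $\mathbb R^{r-1}$ would be integer-valued on it. Its pullback to $W$ would be integer-valued on $\Lambda$ and would vanish on $[\zeta]$. It would therefore be $\frac1{2\pi}\int_c$ for a nonzero $c\in H_2(M;\mathbb Z)/Z$ with $\int_c\zeta=0$. This contradicts the definition of $Z$.

On $E_t$ the curvature is $-i\sum t_j\omega_j$, so $2\pi c_1(E_t)=(\operatorname{rank}E_t)\sum t_j[\omega_j]$ in real cohomology. Conversely, for any closed form $\omega$ with periods in $2\pi\mathbb Z$, there is a Hermitian line bundle with a connection of curvature $-i\omega$. ∎

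## 4. Analytic lemmas

We use three published results.

**(F1) $\epsilon$-regularity** ([Na]; [Ti, Theorem 2.2.1]). Let $Y'$ be a compact subset of a Riemannian manifold of dimension at least four, and fix a compact structure group. There are $\varrho,\epsilon',C>0$ with the following property. A smooth Yang–Mills connection on the ball of radius $\varrho$ about $y\in Y'$, with $\int|F|^2\le\epsilon'$ on that ball, satisfies $|F|^2(y)\le C\int|F|^2$.

**(F2) Weak compactness and Coulomb gauge** ([Uh]; [We, Theorems A and F]). Let $p>n$, and let $A_k$ be connections on a fixed bundle over $M$ with compact structure group and with $\|F_{A_k}\|_{L^p}$ bounded. After passing to a subsequence and applying $W^{2,p}$ gauge transformations, $A_k=A_0+a_k$, where $a_k\rightharpoonup0$ in $W^{1,p}$ and $d_{A_0}^*a_k=0$.

**(F3) Łojasiewicz's inequality** [Ło]. If $f$ is real analytic near $0\in\mathbb R^m$ and $f(0)=0$, then $|f|^\vartheta\le C|\nabla f|$ near $0$, for some $C>0$ and $\vartheta\in(0,1)$.

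Below, $C$ denotes constants independent of the bundle and the pair.

**Lemma 4.** *There is $\varepsilon_0>0$ such that every critical pair with $S\le\varepsilon_0$ satisfies $\sup(|\Phi|^2+|d_AB|^2)\le CS$.*

*Proof.* We use the local circle-bundle model, as in [TZ, De1]. On a ball $U\subset M$ write $\zeta=d\lambda$. On $U\times S^1$ put $\theta=dt+\lambda$ and use the metric $g_M+\theta^2$. The connection $\mathcal A=A+\theta B$ has curvature $\Phi-\theta\wedge d_AB$, whose squared norm is $|\Phi|^2+|d_AB|^2$.

The form $d_{\mathcal A}^*F_{\mathcal A}$ is $S^1$-invariant. By criticality, it is orthogonal to all compactly supported invariant variations $\eta+\theta\beta$. So it vanishes.

Take the product with a flat two-torus, to make the dimension at least four, and apply (F1). Finitely many compact subsets of such balls cover $M$, and the metrics used do not depend on the pair. ∎

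**Lemma 5 (patching; compare [Uh]).** *Let $K$ be a compact Lie group. Suppose smooth $K$-valued cocycles $g^k_{\alpha\beta}$ on a finite open cover of $M$ converge uniformly to a smooth cocycle $g_{\alpha\beta}$. For large $k$ there are smooth maps $h^k_\alpha$ into $K$ with*
$$g^k_{\alpha\beta}=h^k_\alpha g_{\alpha\beta}(h^k_\beta)^{-1}.$$
*If the cocycles converge smoothly, then $h^k_\alpha\to1$ smoothly.*

*Proof.* Embed $K$ in a unitary group. Let $\Pi_K$ be the nearest-point projection onto $K$ from a neighbourhood of $K$ in the matrix algebra. It is smooth and commutes with left and right multiplication by $K$. For a partition of unity $\chi_\nu$ subordinate to the cover, set
$$h_\alpha^k=\Pi_K\Big(\sum_\nu\chi_\nu\, g^k_{\alpha\nu}g_{\nu\alpha}\Big).$$
The sum tends to $1$, and the cocycle identities give $g^k_{\alpha\beta}h^k_\beta g_{\beta\alpha}=h^k_\alpha$. ∎

The next lemma follows Feehan's strategy [Fe], using the finite-dimensional reduction of Simon [Si].

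**Lemma 6.** *For each compact Lie group $K$ there is $\kappa>0$ such that every critical pair on a $K$-bundle with $\sup(|F_A|+|B|+|d_AB|)\le\kappa$ is cone-flat.*

*Proof.* Otherwise there are critical pairs $(A_k,B_k)$ of positive energy for which these suprema tend to zero.

Cover $M$ by finitely many small convex geodesic balls. In radial gauges the connection forms are bounded by $C\sup|F_{A_k}|$. The derivatives of the transition functions therefore tend to zero, and a subsequence of the cocycles converges uniformly to a constant cocycle. By Lemma 5, we may assume that the bundle is fixed.

Apply (F2). The limit $A_0$ is flat, so after one further gauge transformation we may take it to be smooth. Write $d_0=d_{A_0}$. Since $p>n$, we have $a_k\to0$ uniformly. Moreover,
$$d_0^*a_k=0,\qquad d_0a_k=F_{A_k}-\tfrac12[a_k\wedge a_k],\qquad d_0B_k=d_{A_k}B_k-[a_k,B_k].$$
The elliptic estimate for $d_0+d_0^*$ now shows that $u_k=(a_k,B_k)\to0$ in $W^{1,p}$.

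On $W^{1,p}$ consider the continuous polynomial
$$\widetilde S(a,B)=S(A_0+a,B)+\|d_0^*a\|^2 .$$
Each $u_k$ is a critical point of $\widetilde S$, and $\widetilde S(u_k)>0$. Half the $L^2$-gradient of $\widetilde S$ is $Lu+\mathcal N(u)$, where
$$L(a,B)=\big((d_0^*d_0+d_0d_0^*)a+d_0^*(\zeta B),\ \ d_0^*d_0B+\zeta^*(d_0a+\zeta B)\big)$$
is self-adjoint and elliptic. The remainder $\mathcal N(u)$ consists of terms bilinear in $(u,\nabla u)$ and terms quadratic or cubic in $u$. Thus $\mathcal N:W^{1,p}\to L^p$ is a continuous polynomial without constant or linear term.

Let $\mathsf G:L^p\to W^{2,p}$ be the Green operator of $L$. By the analytic inverse function theorem, $\Psi(u)=u+\mathsf G\mathcal N(u)$ is an analytic diffeomorphism between neighbourhoods of $0$ in $W^{1,p}$. Applying $\mathsf G$ to $Lu_k+\mathcal N(u_k)=0$ gives $\Psi(u_k)\in\ker L$.

The function $f=\widetilde S\circ\Psi^{-1}|_{\ker L}$ is analytic near $0$ in a finite-dimensional space, and $f(0)=0$. By the chain rule, the points $\Psi(u_k)\to0$ are critical for $f$. Then (F3) gives $\widetilde S(u_k)=f(\Psi(u_k))=0$ for large $k$, a contradiction. ∎

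The following lemma replaces a bound on $B$. Norms of endomorphisms are Hilbert–Schmidt norms. A reducibility result of similar flavour, for $SU(2)$ Yang–Mills–Higgs fields with a potential on three-manifolds, appears in [CFL].

**Lemma 7 (exact splitting).** *Let $(A,B)$ be a critical pair on a Hermitian bundle with a smooth orthogonal $B$-invariant decomposition $E=E'\oplus E''$. Suppose that at every point the spectra of $B|_{E'}$ and $B|_{E''}$ are at distance at least $\mu$, where $\mu^2>3\sup|\Phi|$. Then $A$ preserves $E'$ and $E''$.*

*Proof.* Write $A=A_0+w$, where $A_0$ preserves the decomposition and $w$ is off-diagonal. The form $w\wedge w$ is block diagonal. Hence the off-diagonal part of $\Phi$ is $d_{A_0}w$, and the off-diagonal part of $d_AB$ is $[w,B]$. Also $d_Aw=d_{A_0}w+2w\wedge w$.

Pairing the first equation of (1) with $w$ gives
$$0=\langle\Phi,d_Aw\rangle+\langle d_AB,[w,B]\rangle=\|d_{A_0}w\|^2+2\langle\Phi,w\wedge w\rangle+\|[w,B]\|^2 .$$
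In an eigenbasis of $B$ we see that $|[w,B]|\ge\mu|w|$. In an orthonormal coframe,
$$|w\wedge w|^2=\sum_{i<j}|[w_i,w_j]|^2\le4\sum_{i<j}|w_i|^2|w_j|^2\le2|w|^4 .$$
Therefore $0\ge(\mu^2-2\sqrt2\sup|\Phi|)\|w\|^2$, and $w=0$. ∎

## 5. Proof of Theorem B

Given an $\boldsymbol\omega$-flat structure, put $B=\sum b_jX_j$. Then
$$\Phi=\sum_j(b_j\zeta-\omega_j)X_j,\qquad d_AB=\sum_jdb_j\,X_j,\qquad [B,d_AB]=0. \tag{7}$$
The $X_j$ are parallel, so (1) follows from (3). The inner products $\langle X_j,X_k\rangle$ are constant, so our choice of basis gives $S=\sum_{j\ge2}|X_j|^2$. This proves the first assertion.

### Part 1

By Lemma 2, the pair $(A,B)$ determines the $X_j$. Hence an isomorphism between pairs of this form is automatically an isomorphism of $\boldsymbol\omega$-flat structures. By Theorem A, it remains to show that every critical pair of small energy comes from an $\boldsymbol\omega$-flat structure.

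Fix an embedding $G\subset U(N)$, and view $(A,B)$ as a critical pair on the associated Hermitian bundle $E$. Put
$$\delta=\max(\sup|\Phi|,\ \sup|d_AB|),\qquad D=\operatorname{diam}M .$$
By Lemma 4, $\delta\le C\sqrt\varepsilon$. If $\delta=0$, take $X_1=B$ and all other $X_j$ zero. So assume $0<\delta\le1$.

**Step 1: splitting into blocks.** Let $\beta_1\le\dots\le\beta_N$ be the eigenvalues of $-iB$. By parallel transport and Weyl's inequality, each $\beta_k$ is $\delta$-Lipschitz. Call $k$ a *cut* if
$$\beta_{k+1}(x_0)-\beta_k(x_0)\ge2D\delta+2\sqrt\delta .$$
At a cut, $\beta_{k+1}-\beta_k\ge2\sqrt\delta$ everywhere. The eigenspaces of the first $k$ eigenvalues then form a smooth subbundle. It is parallel by Lemma 7 with $\mu=2\sqrt\delta$.

Using all the cuts gives an orthogonal decomposition into critical pairs,
$$(E,A,B)=\bigoplus_a(E_a,A_a,B_a),\qquad m_a=\operatorname{rank}E_a\le N .$$
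At every point, the eigenvalues within one block differ by at most $N(4D\delta+2\sqrt\delta)$.

**Step 2: the trace-free parts.** Denote trace-free parts by a superscript $0$, and write $F_a=F_{A_a}$. Step 1 gives $|B_a^0|\le C\sqrt\delta$. Consequently
$$|F_a^0|=|\Phi_a^0-\zeta B_a^0|\le C\sqrt\delta,\qquad |d_{A_a}B_a^0|\le\delta .$$
Apply Lemma 6 to the induced critical pair with structure group $PU(m_a)$. Only finitely many groups occur. So, for $\varepsilon$ small enough,
$$F_a^0=-\zeta B_a^0,\qquad d_{A_a}B_a^0=0. \tag{8}$$

**Step 3: the traces.** Define a real closed two-form $\eta_a$ and a real function $f_a$ by
$$\operatorname{tr}F_a=-im_a\eta_a,\qquad \operatorname{tr}B_a=im_af_a .$$
Taking traces in (1) shows that $(\eta_a,f_a)$ solves (3). We also have $|f_a\zeta-\eta_a|\le\delta$ and $|df_a|\le\delta$. Hence
$$|\eta_a-f_a(x_0)\zeta|\le C\delta ,$$
however large $f_a(x_0)$ may be.

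Fix finitely many smooth cycles generating $Z$. For each of them,
$$\frac{2\pi}{m_a}\,\big|\langle c_1(E_a),c\rangle\big|=\Big|\int_c\eta_a\Big|=\Big|\int_c\big(\eta_a-f_a(x_0)\zeta\big)\Big|\le C\delta .$$
Take $\varepsilon$ so small that $C\delta<2\pi/N$. Then the integers $\langle c_1(E_a),c\rangle$ vanish, which means $[\eta_a]\in W$. Thus $(\eta_a,f_a)\in\mathcal V$, and there are real constants $t_{aj}$ with
$$(\eta_a,f_a)=\sum_jt_{aj}(\omega_j,b_j). \tag{9}$$

**Step 4: reassembly.** Define sections of $\mathfrak u(E)$ by
$$X_1=\bigoplus_a\big(B_a^0+it_{a1}\mathrm{Id}_{E_a}\big),\qquad X_j=\bigoplus_a it_{aj}\mathrm{Id}_{E_a}\quad(j\ge2).$$
They commute, and they are parallel by (8). By (8) and (9),
$$F_A=-\sum_j\omega_jX_j,\qquad B=\sum_jb_jX_j .$$

It remains to see that the $X_j$ lie in $\operatorname{ad}P$. The splitting $\mathfrak u(E)=\operatorname{ad}P\oplus(\operatorname{ad}P)^\perp$ is parallel. The components $Y_j$ of $X_j$ in the second summand are therefore parallel, and they satisfy $\sum\omega_jY_j=0$ and $\sum b_jY_j=0$. By Lemma 2 they vanish. This proves Part 1.

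### Part 2

Convergence $\rho_k\to\rho$ is equivalent to convergence of $\xi_{\rho_k}$ together with convergence of the values on lifts of finitely many generators of $\pi_1(M)$. Before taking quotients, both spaces are metrizable, so it suffices to consider sequences.

Suppose critical pairs of energy less than $\varepsilon$ converge smoothly to another such pair. Their holonomies converge, and by Lemma 2 so do the values $X_j(u_0)$. By (6), the homomorphisms converge.

Conversely, suppose $\rho_k\to\rho$. Use a finite cover by relatively compact open subsets of the charts of Section 2. The cocycles $\rho_k(g_{UU'})$, the connection forms $\xi_{\rho_k}(\lambda_U)$ and the fields $\sum b_j\xi_{\rho_k}(e_j)$ all converge smoothly. For large $k$, Lemma 5 identifies $P_{\rho_k}$ with $P_\rho$ in such a way that the pairs converge smoothly.

Hence both mutually inverse maps between the quotient spaces are continuous.

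### Part 3

Pairs of energy zero are absolute minima, so assume $S>0$. Then $r\ge2$ by Part 1.

Let $\mathfrak l\subset\operatorname{ad}P$ be the common kernel of the operators $\operatorname{ad}X_j$, and let $\mathfrak m=\mathfrak l^\perp$. These are parallel subbundles, with $[\mathfrak l,\mathfrak l]\subset\mathfrak l$ and $[\mathfrak l,\mathfrak m]\subset\mathfrak m$. By (7), the fields $B$, $\Phi$ and $d_AB$ take values in the centre of $\mathfrak l$, and $\sup|\Phi|\le C\sqrt\varepsilon$.

Each weight $t$ of $\mathfrak m\otimes\mathbb C$ is nonzero and has $|t'|\le C\sqrt\varepsilon$. By Lemma 3, it lies in the lattice $\frac1{(\dim G)!}\Lambda$, which meets the axis $t'=0$ only at the origin. By discreteness, $|t_1|$ exceeds any prescribed bound once $\varepsilon$ is small enough.

On this weight space, $\operatorname{ad}B$ acts by $i(t_1+\sum_{j\ge2}t_jb_j)$. After decreasing $\varepsilon$, we therefore have
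$$|[B,y]|\ge2|y|\qquad(y\in\mathfrak m).$$

Let $(A',B')$ be $C^2$-close to $(A,B)$. Apply the inverse function theorem fibrewise to
$$\mathfrak m\oplus\mathfrak l\to\operatorname{ad}P,\qquad (y,z)\mapsto\operatorname{Ad}_{\exp y}(B+z).$$
After a gauge transformation $C^2$-close to the identity, $B'=B+z$ takes values in $\mathfrak l$. The new pair is still $C^1$-close to $(A,B)$.

Write $A'=A_1+w$ and $A_1=A+a$, where $a$ takes values in $\mathfrak l$ and $w$ in $\mathfrak m$. Then $\Phi_1=F_{A_1}+\zeta B'$ and $d_{A_1}B'$ take values in $\mathfrak l$, while $d_{A_1}w$ and $[w,B']$ take values in $\mathfrak m$. Hence
$$S(A',B')-S(A_1,B')=\big\|d_{A_1}w+\tfrac12[w\wedge w]\big\|^2+\langle\Phi_1,[w\wedge w]\rangle+\|[w,B']\|^2 .$$
This is at least $(1-C\sup|\Phi_1|)\|w\|^2$. It is nonnegative if $\varepsilon$ and the perturbation are small.

Finally,
$$(\Phi_1,d_{A_1}B')-(\Phi,d_AB)=\big(d_Aa+\zeta z,\ d_Az+[a,B]\big)+\big(\tfrac12[a\wedge a],\ [a,z]\big).$$
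The first summand is $L^2$-orthogonal to $(\Phi,d_AB)$ by criticality. The second is pointwise orthogonal to it, because $[\mathfrak l,\mathfrak l]$ is orthogonal to the centre of $\mathfrak l$. Thus $S(A_1,B')\ge S(A,B)$, which completes the proof. ∎

## 6. Proof of Theorem C and examples

If $r\le1$, then $s=1$ and $\mathcal E\equiv0$. Part 1 follows from Theorem B.

Let $r\ge2$. A cone-flat pair is an $\boldsymbol\omega$-flat structure with $X_1=B$ and $X_j=0$ for $j\ge2$. Its weights in a faithful unitary representation have $t'=0$, so they vanish by Lemma 3. Hence $B=0$ and $F_A=0$.

Fix a nontrivial homomorphism $U(1)\to G$, and let $Y\ne0$ be the image of $i$ under its derivative. For $t\in\Lambda$, the line bundle of Lemma 3 induces a critical $G$-pair with
$$S=|Y|^2|t'|^2,\qquad \sup|B|\le|Y|\,(|t_1|+C|t'|). \tag{10}$$
By Lemma 3, these energies are dense in $[0,\infty)$.

Minkowski's theorem, applied to the cylinder $\{|t_1|\le R,\ |t'|\le h\}$, gives $\psi(R)\le CR^{-1/(r-1)}$. By discreteness and Lemma 3, the minimum defining $\psi(R)$ is attained and positive. Taking a minimizer for $\psi(R/C)$ in (10) gives the upper bounds on $\Delta(R)$. In particular, $\Delta(R)<\varepsilon$ for large $R$.

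For the lower bound, it therefore suffices to consider a critical pair with $0<S<\varepsilon$ and $\sup|B|\le R$. By Theorem B it comes from an $\boldsymbol\omega$-flat structure. In the faithful representation $G\subset U(N)$, some weight satisfies
$$0<|t'|\le C\sqrt S .$$
Since $i\sum t_jb_j(x_0)$ is an eigenvalue of $B(x_0)$, we also have $|t_1|\le C(R+1)$. By Lemma 3, $mt\in\Lambda\setminus\{0\}$ for some $1\le m\le N$. After enlarging $C$, this gives $\psi(CR)\le N|t'|\le C\sqrt S$. ∎

**Example 1: a symplectic form.** Let $M=S^2\times S^2$, with a product symplectic form of areas $1$ and $\sqrt2$, and with any metric. The Tseng–Zhou group is trivial, so the only cone-flat pair is the trivial one. In contrast, $\widehat\Gamma$ is a two-torus.

If $\dim G>0$, there are infinitely many gauge classes of local minima below every positive energy level. Theorem B lists all critical pairs of energy below $\varepsilon$, together with their exact energies.

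**Example 2: no gap on a single bundle.** Let $M=\mathbb R^3/\mathbb Z^3$ be flat, let $\zeta=dx\wedge(dy+\sqrt2\,dz)$, and let $G=SU(2)$ with $|X|^2=-\operatorname{tr}X^2$. For $k,l\in\mathbb Z$, the data
$$\omega=2\pi\,dx\wedge(k\,dy+l\,dz),\qquad b=\tfrac{2\pi}3(k+\sqrt2\,l)$$
solve (3). The corresponding critical pair on $L\oplus L^{-1}$ has energy
$$\tfrac{8\pi^2}3\,(l-\sqrt2\,k)^2 .$$
Every $SU(2)$-bundle on a three-manifold is trivial. So the trivial bundle alone carries local minima of arbitrarily small positive energy. Since $|l^2-2k^2|\ge1$ for $(k,l)\ne0$, Theorem C gives $\Delta(R)\asymp R^{-2}$.

Some energy threshold is necessary in Theorem B. For $\zeta=0$, any non-flat Yang–Mills connection, together with $B=0$, is a critical pair that comes from no homomorphism $\widehat\Gamma\to G$.
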